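\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{recollection}[lemma]{Recollection}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
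\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fz{{\mathfrak z}}
\newcommand\sA{{\mathsf A}}
\newcommand\sB{{\mathsf B}}
\newcommand\sC{{\mathsf C}}
\newcommand\sK{{\mathsf K}}
\newcommand\sN{{\mathsf N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\coker}{coker}
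\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rk}{rk}

\title{Symplectic leaves in moduli spaces of chains and parabolic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that the symplectic leaves of Polishchuk's Poisson structure on the moduli space of stable triples $\mathcal{V}_1\to\mathcal{V}_2$ on a complex elliptic curve are the loci where the two bundles, the kernel and the cokernel have fixed isomorphism classes. Ranks, degrees and stability parameters are arbitrary, and the same holds for chains and flags of any length. This extends Chirvasitu's classification of the leaves in $\mathbb{P}\mathrm{Ext}^1(\mathcal{F},\mathcal{O})$. We then determine the semisimple groups for which the Feigin--Odesskii description of the leaves as fibers is correct on all stacks of stable parabolic reductions: they are exactly the products of special linear groups. For $Sp_6$ the description fails already on a projective space of extensions.
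\end{abstract}

\section*{Introduction}

Let $\cF$ be a stable bundle of positive degree on a complex elliptic curve $E$. The projective space $\bP\Ext^1(\cF,\cO)$ of non-split extensions $0\to\cO\to\cE\to\cF\to0$ carries a Poisson structure, found by Feigin and Odesskii \cite{FO} and by Polishchuk \cite{Pol}. Each of those papers places it in a much larger family. Polishchuk works with the moduli spaces of {\it stable triples} $\cV_1\to\cV_2$ of arbitrary ranks and degrees. Feigin and Odesskii work with $P$-bundles, for a parabolic subgroup $P$ of a semisimple group $G$, and assert \cite[p.67]{FO} that the symplectic leaves are the fibers of the map to $G$-bundles. The bundle induced along the Levi quotient $P\to\overline P$ is also constant on leaves \cite{Bal}, so we read that assertion as referring to the fibers of
\begin{equation}\label{eq:fo}
  \Bun_P\longrightarrow\Bun_{\overline P}\times\Bun_G .
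\end{equation}

A claim of this kind has an infinitesimal part and a global part. The infinitesimal part identifies the leaves with the {\it connected components} of the fibers, and is well understood: see Balduzzi \cite{Bal} for $P$-bundles, Chirvasitu \cite{Ch26} for the comparison between Balduzzi's Poisson structure and that of \cite{FO}, Hua and Polishchuk \cite{HP18,HP23} for complexes and chains, and Gorodetsky and Markarian \cite[Theorem 1]{GM} for $\bP\Ext^1(\cF,\cO)$. The global part is that the fibers are connected. For $\bP\Ext^1(\cF,\cO)$ this is due to Chirvasitu, Kanda and Smith \cite{CKS} when $\cF$ is a line bundle, and to Chirvasitu \cite[Theorem A]{Ch24} in higher rank. The latter proof exhibits a fiber as the image of an open subset of the vector space $\Gamma(\cE)$, using the fact that a stable bundle is determined by its rank and determinant. That approach is unavailable already for extensions $0\to\cK^{\oplus a}\to\cE\to\cF^{\oplus b}\to0$ with $a,b\ge2$, where prescribing the quotient is no longer an open condition.

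Our first result (Theorem \ref{th:leaves}) settles the global question for all of Polishchuk's moduli spaces, and for chains of any length. We write $\chi(\cA,\cB):=\rk\cA\deg\cB-\deg\cA\rk\cB$.

\begin{theoremN}\label{thn:chains}
  Let $M$ be the moduli space of stable chains $\cV_1\to\cdots\to\cV_m$ of bundles on $E$, for any $m\ge2$, any ranks and degrees, and any stability parameter. Set $\cV_0=\cV_{m+1}=0$, and let $\cK_i$ and $\cC_i$ be the kernel and cokernel of $\cV_i\to\cV_{i+1}$.

  The symplectic leaves of $M$ are the non-empty loci on which all $\cK_i$ and $\cC_i$, $0\le i\le m$, have fixed isomorphism classes. Each is a smooth, irreducible, locally closed subvariety of dimension
  \begin{equation}\label{eq:dim}
    d=2+\sum_{i=0}^m\Big(\chi(\cV_i,\cV_{i+1})-\chi(\cK_i,\cC_i)-\dim\End\cK_i-\dim\End\cC_i\Big).
  \end{equation}
\end{theoremN}

In particular, two stable triples lie on the same leaf if and only if they have isomorphic sources, targets, kernels and cokernels. There is no coprimality assumption, and the individual bundles need not be semistable. The case $m=2$, $\cV_1=\cO$, $\cC_1=\cF$ recovers \cite[Theorem A]{Ch24}.

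Since flags are chains, Theorem \ref{thn:chains} proves the assertion of \cite{FO} for stable $P$-bundles whenever $P$ is a parabolic subgroup of $GL_N$ or $SL_N$ (Corollary \ref{cor:flags}). One cannot weaken ``stable'' to ``simple'' here (Example \ref{ex:simple}). It remains to decide what happens for other groups, and Theorem \ref{th:groups} does so. Stability of $P$-bundles is the usual notion, recalled in Definition \ref{def:pstab}.

\begin{theoremN}\label{thn:groups}
  For a connected semisimple group $G$ the following are equivalent.
  \begin{enumerate}[(a)]
  \item For every parabolic $P\le G$ and every stability parameter, the non-empty fibers of \eqref{eq:fo} on the stack of stable $P$-bundles are symplectic leaves.
  \item $G$ is a product of special linear groups.
  \end{enumerate}
  For every other $G$, some such fiber is disconnected when $P$ is a Borel subgroup.
\end{theoremN}

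Thus the passage to connected components in the infinitesimal results above cannot be omitted in general. It is needed even in the closest analogue of the setting of \cite{Ch24}, with $G$ simply connected, $P$ maximal and the Levi bundle stable (Theorem \ref{th:sp6}).

\begin{theoremN}\label{thn:sp6}
  Let $\cF$ be stable of rank $3$ and degree $2$, so that $\bP H^1(S^2\cF^*)\cong\bP^7$ classifies the non-split extensions $0\to\cF^*\to\cE\to\cF\to0$ with $\cE$ symplectic and $\cF^*$ Lagrangian. There is a symplectic bundle which occurs as the middle term at exactly two points of $\bP^7$.
\end{theoremN}

The proof of Theorem \ref{thn:chains} adapts Mukai's method \cite{Muk} of proving connectedness by comparing Chern classes, in the form given to it by Kaledin, Lehn and Sorger \cite[\S4]{KLS} and Markman \cite{Mar}. Running such a computation on a compactification of a non-compact symplectic variety is an idea I take from McGerty and Nevins \cite{MN}. The difficulty specific to our setting is that $\cK_i$ and $\cC_i$ jump on the boundary of a leaf; we deal with it by truncating a complex on a blow-up. Theorem \ref{thn:groups} rests on the fact that an irreducible root system has a root which is a fundamental weight exactly when it is not of type $A$. We do not address which of the loci in Theorem \ref{thn:chains} are non-empty.

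\section{Chains and their homological leaves}\label{se:chains}

We work over $\bC$ and fix a trivialization of the canonical bundle of $E$.

\begin{definition}\label{def:chain}
  A {\it chain} $\cV$ consists of bundles $\cV_1,\dots,\cV_m$ on $E$ and maps $\Phi_i:\cV_i\to\cV_{i+1}$. We set $\cV_i=0$ for all other $i\in\bZ$. Its {\it boundary} is the list of two-term complexes
  \begin{equation*}
    \partial_i\cV:=[\cV_i\to\cV_{i+1}]\cong\cK_i[1]\oplus\cC_i\in D^b(E),\qquad 0\le i\le m,
  \end{equation*}
  where $\cK_i:=\ker\Phi_i$ and $\cC_i:=\coker\Phi_i$. Note that $\cC_0=\cV_1$ and $\cK_m=\cV_m$.

  Fix $m\ge2$ and the (positive) ranks and the degrees of the $\cV_i$. A {\it stability parameter} \cite{AG03} is a function on chains of the form
  \begin{equation*}
    \Theta(\cW)=\sum_i\left(a_i\deg\cW_i+b_i\rk\cW_i\right),\qquad a_i\in\bQ_{>0},\quad b_i\in\bQ,
  \end{equation*}
  which vanishes on chains of the given ranks and degrees. Such a chain is {\it stable} ({\it semistable}) if $\Theta<0$ (respectively $\Theta\le0$) on all of its non-zero proper subchains.
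\end{definition}

Polishchuk's $\sigma$-stable triples are the case $m=2$, $a_1=a_2=1$, $b_1-b_2=\sigma$. Nothing is lost by taking $\sigma$ rational, since the condition only changes at a discrete set of rational values.

\begin{recollection}\label{rec:moduli}
  \begin{enumerate}[(1),wide=0pt]
  \item Schmitt \cite{Sch} constructs the moduli space by geometric invariant theory. The stack of semistable chains is a quotient $[R/\Gamma]$, where $R$ is quasi-projective and $\Gamma$ is a product of general linear groups whose diagonal scalars act trivially. There is a good quotient $R\to\overline M$, and $\overline M$ is projective because the underlying quiver has no oriented cycles. The stable chains form an open subscheme $M\subseteq\overline M$, over which the stack is a $\bC^\times$-gerbe.

  \item If $\cV$ is stable and $\cW$ is semistable, of the same ranks and degrees, then every non-zero morphism $\cV\to\cW$ or $\cW\to\cV$ is an isomorphism. Indeed, $\Theta$ vanishes on its kernel and image, so it is injective in the first case and surjective in the second. In particular $\End\cV=\bC$.

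  \item For chains $\cV$ and $\cW$, with maps $\Phi_i$ and $\Psi_i$, consider the complex in degrees $0$ and $1$
    \begin{equation*}
      \cH(\cV,\cW):=\Big[\bigoplus_i\underline{\Hom}(\cV_i,\cW_i)\to\bigoplus_i\underline{\Hom}(\cV_i,\cW_{i+1})\Big],
      \qquad (df)_i=f_{i+1}\Phi_i-\Psi_if_i .
    \end{equation*}
    Its hypercohomology is $\Ext^\bullet(\cV,\cW)$ \cite{GK}, and $T_\cV M=\Ext^1(\cV,\cV)$.
  \end{enumerate}
\end{recollection}

\begin{construction}\label{con:pi}
  Let $\cW^+$ be the shifted chain, $\cW^+_i:=\cW_{i-1}$. The maps $\Psi_{i-1}$ form a morphism $t:\cW^+\to\cW$. The trace pairing identifies $\cH(\cV,\cW^+)$ with $\cH(\cW,\cV)^*[-1]$, so Serre duality gives
  \begin{equation}\label{eq:serre}
    \bH^j(\cH(\cV,\cW^+))\cong\Ext^{2-j}(\cW,\cV)^* .
  \end{equation}
  Composition with $t$ therefore induces a map $\pi_\cV:T^*_\cV M\to T_\cV M$. The construction works in families, and defines a morphism $\pi:\Omega_M\to T_M$. By the {\it symplectic leaves} of $M$ we mean the maximal connected immersed submanifolds whose tangent spaces are the images of the $\pi_\cV$.
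\end{construction}

\begin{lemma}\label{le:triangle}
  There is an exact triangle, defined also for families of chains,
  \begin{equation}\label{eq:triangle}
    \cH(\cV,\cW^+)\xrightarrow{\ t\ }\cH(\cV,\cW)\xrightarrow{\ \partial\ }\bigoplus_{i=0}^mR\underline{\Hom}(\partial_i\cV,\partial_i\cW),
  \end{equation}
  whose second map is induced by the functors $\partial_i$. In particular,
  \begin{equation}\label{eq:impi}
    \im\pi_\cV=\ker\Big(T_\cV M\to\bigoplus_i\Ext^1(\partial_i\cV,\partial_i\cV)\Big).
  \end{equation}
\end{lemma}
\begin{proof}
  The cone of $t$ has local sections $g=(g_i:\cV_{i+1}\to\cW_i)$ in degree $-1$, and pairs $(h,f)$ of families of maps $\cV_i\to\cW_i$ in degree $0$. Its differentials are $g\mapsto(-dg,tg)$ and $(h,f)\mapsto th+df$, where
  \begin{equation*}
    (dg)_i=g_i\Phi_i-\Psi_{i-1}g_{i-1},\qquad (tg)_i=\Psi_{i-1}g_{i-1},\qquad (th)_i=\Psi_ih_i .
  \end{equation*}
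  In the coordinates $u_i:=f_i-h_i$ and $u'_i:=f_{i+1}$ they become
  \begin{equation*}
    g_i\mapsto(g_i\Phi_i,\ \Psi_ig_i),\qquad (u_i,u_i')\mapsto u_i'\Phi_i-\Psi_iu_i .
  \end{equation*}
  This is the direct sum of the Hom complexes from $\partial_i\cV$ to $\partial_i\cW$. The inclusion of $\cH(\cV,\cW)$ is $f\mapsto(f_i,f_{i+1})_i$ in degree $0$ and the identity in degree $1$, as required.
\end{proof}

Only the images \eqref{eq:impi} matter for the leaves. They agree with those of the Poisson structures in the literature.

\begin{remarks}\label{res:compare}
  \begin{enumerate}[(1),wide=0pt]
  \item For $m=2$ and $\cW=\cV$, the homotopy $h\mapsto(h_1,0)$ turns $t$ into the chain map which is $g\mapsto(g\Phi_1,\Phi_1g)$ in degree $0$ and zero in degree $1$. Up to sign, this is the map that defines the Poisson structure of \cite[\S2]{Pol}. For Poisson structures on stacks of longer chains see \cite{HP23}. The Jacobi identity will not be used below.

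  \item For a $P$-bundle $\cP$, the Poisson map of \cite{FO,Bal} is the connecting map $H^0(\cP(\fp^*))\to H^1(\cP(\fp))$ of the pullback of $0\to\fp\to\fg\to\fg/\fp\to0$ along $\fp^*\cong\fg/\mathfrak u\to\fg/\fp$; see \cite{Ch26}. Here $\mathfrak u$ is the nilradical of $\fp$, and $\cP(-)$ denotes an associated bundle. With $\overline\fp:=\fp/\mathfrak u$, the pullback is
    \begin{equation}\label{eq:pseq}
      0\to\fp\to\overline\fp\oplus\fg\to\fp^*\to0 .
    \end{equation}
    The image of the Poisson map is thus the kernel of the differential of \eqref{eq:fo}. For $G=GL_N$ a $P$-bundle is a flag of subbundles, and this kernel is \eqref{eq:impi}.
  \end{enumerate}
\end{remarks}

Extending the terminology of \cite{CKS,Ch24}, we call a non-empty locus in $M$ on which all $\cK_i$ and $\cC_i$ have prescribed isomorphism classes a {\it homological leaf}. The next result is the infinitesimal part of Theorem \ref{thn:chains}. The proof does not require $M$ to be smooth.

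\begin{proposition}\label{pr:smooth}
  A homological leaf $L$ is a smooth locally closed subvariety of $M$, of pure dimension \eqref{eq:dim}, and $T_\cV L=\im\pi_\cV$ for $\cV\in L$. The symplectic leaves are the connected components of the homological leaves.
\end{proposition}
\begin{proof}
  Put $e:=\sum_i(\dim\End\cK_i+\dim\End\cC_i)$ and $h^j:=\sum_i\dim\Ext^j(\partial_i\cV,\partial_i\cV)$.
  \begin{enumerate}[(I),wide=0pt]
  \item {\bf The rank of $\pi_\cV$.} Write $\cH^+:=\cH(\cV,\cV^+)$. The triangle \eqref{eq:triangle} gives an exact sequence
    \begin{equation*}
      0\to\bC^{h^{-1}}\to\bH^0(\cH^+)\to\End\cV\to\bC^{h^0}\to\bH^1(\cH^+)\to\im\pi_\cV\to0 .
    \end{equation*}
    Both $\End\cV$ and its dual $\bH^2(\cH^+)$ are one-dimensional, so
    \begin{equation}\label{eq:rank}
      \rk\pi_\cV=2-\chi(\cH^+)-(h^0-h^{-1}).
    \end{equation}
    By Riemann--Roch, $\chi(\cH^+)=-\sum\chi(\cV_i,\cV_{i+1})$. The splitting $\partial_i\cV\cong\cK_i[1]\oplus\cC_i$ gives
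    \begin{equation*}
      h^0-h^{-1}=e+\sum_i\big(\dim\Ext^1(\cC_i,\cK_i)-\dim\Hom(\cC_i,\cK_i)\big)=e+\sum_i\chi(\cK_i,\cC_i).
    \end{equation*}
    Hence $\rk\pi_\cV=d$.

  \item {\bf A lower bound for the dimension of $L$.} The stack of coherent sheaves on $E$ of given rank and degree is smooth of dimension $0$. The stack of short exact sequences with given numerical types for the subsheaf $\cA$ and the quotient $\cB$ is a vector bundle stack over a product of two such stacks, with fibers $[\Ext^1(\cB,\cA)/\Hom(\cB,\cA)]$. It is therefore smooth of dimension $\chi(\cA,\cB)$.

    Let $\mathfrak S$ be the stack of collections of exact sequences
    \begin{equation*}
      0\to\cK_i\to\cV_i\to\cI_i\to0,\qquad 0\to\cI_i\to\cV_{i+1}\to\cC_i\to0\qquad(1\le i<m)
    \end{equation*}
    with the ranks and degrees that occur on $L$. It is the locally closed substack of the stack of chains of coherent sheaves where the cokernels are flat with given Hilbert polynomials. It is also an iterated fiber product of stacks of exact sequences over smooth stacks of dimension $0$. Each of its components therefore has dimension at least
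    \begin{equation*}
      \sum_i\big(\chi(\cK_i,\cI_i)+\chi(\cI_i,\cC_i)\big)=\sum_i\big(\chi(\cV_i,\cV_{i+1})-\chi(\cK_i,\cC_i)\big)=d-2+e .
    \end{equation*}

    Now $\mathfrak S$ maps to the stack $\mathfrak D$ of tuples $(\cK_i,\cC_i)_{0\le i\le m}$ for which $\bigotimes_i\det\cC_i\otimes(\det\cK_i)^{-1}$ is the origin of the variety $\Pic^0E$. The stack $\mathfrak D$ is smooth of dimension $-1$, because $\cC_0\mapsto\det\cC_0$ is a smooth map. The prescribed isomorphism classes form a smooth locally closed substack of $\mathfrak D$ of dimension $-e$. Every component of its preimage in $\mathfrak S$ thus has dimension at least $d-1$. The stable part of that preimage is a $\bC^\times$-gerbe over a locally closed subscheme of $M$, whose points are those of $L$. We give $L$ this scheme structure. It has dimension at least $d$ at each point.

  \item {\bf Tangent spaces.} Along a tangent vector to $L$, the kernels and cokernels are the constant families $\cK_i[\epsilon]$ and $\cC_i[\epsilon]$ over the dual numbers. Since
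    \begin{equation*}
      \Ext^2_{E[\epsilon]}(\cC_i[\epsilon],\cK_i[\epsilon])=\Ext^2_E(\cC_i,\cK_i)[\epsilon]=0,
    \end{equation*}
    the induced deformation of $\partial_i\cV$ is the sum of its shifted cohomology sheaves, and so is constant as well. By \eqref{eq:impi} we get $T_\cV L\subseteq\im\pi_\cV$. Steps (I) and (II) now force equality, and smoothness.

  \item {\bf Leaves.} The local vector fields $\pi(d\varphi)$ span $\im\pi_\cV$ at each point. Any immersed submanifold with these tangent spaces is locally swept out by their integral curves. Those curves stay inside homological leaves, by (III) and the uniqueness of solutions of differential equations, applied in a local embedding of $M$ into affine space. The last claim follows.\qedhere
  \end{enumerate}
\end{proof}

\section{Connectedness}\label{se:conn}

There need not be a universal family on $\overline M$. The following standard device provides a substitute.

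\begin{lemma}\label{le:family}
  Let $Y\subseteq M$ be an irreducible locally closed subvariety, with closure $\overline Y$ in $\overline M$. There is a family $\cW$ of semistable chains over a smooth connected projective variety $Z$ whose classifying map is a generically finite surjection $f:Z\to\overline Y$.
\end{lemma}
\begin{proof}
  Replace $\Gamma$ by the connected reductive subgroup on which the product of the determinants is $1$. The quotient $\overline M$ is unchanged, and the points of $R$ over $M$ now have closed orbits and finite stabilizers. Fix a maximal torus and a Borel subgroup $T_0\le B_0\le\Gamma$. Only finitely many non-trivial subtori of $T_0$ occur as identity components of $T_0$-stabilizers on $R$. Choose a character $\lambda$ which is non-trivial on each of them and defines an ample line bundle on $\Gamma/B_0$. Let $X\subseteq R\times\Gamma/B_0$ be the semistable locus of that line bundle, relative to $\overline M$. Since $R\to\overline M$ is affine, $X$ has a good quotient which is projective over $\overline M$.

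  If $r\in R$ lies over $M$, then $X$ contains $\{r\}\times\Gamma/B_0$. Indeed, any point of $\Gamma/B_0$ is semistable for the finite group $\Gamma_r$, and invariant sections extend from the closed subset $\Gamma r\times\Gamma/B_0$.

  A closed orbit in $X$ has a reductive stabilizer contained in a Borel subgroup. It therefore contains a point $(r,B_0)$ whose stabilizer has identity component $(T_0)_r^\circ$. Semistability forces $\lambda$ to be trivial on that torus, so the torus is trivial. It follows that all orbits in $X$ are closed, with finite stabilizers.

  Hence $[X/\Gamma]$ is a proper Deligne--Mumford stack. It carries a family of semistable chains, and its image in $\overline M$ contains $\overline Y$. By Chow's lemma \cite[Corollaire 16.6.1]{LMB} it is the image of a projective scheme. Take a subvariety of that scheme which is generically finite onto $\overline Y$, and resolve its singularities.
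\end{proof}

The next computation is that of \cite[Lemma 4]{Mar} and \cite[\S4]{KLS}; we include the proof. Restrictions of complexes are always derived.

\begin{lemma}\label{le:chern}
  Let $Z$ be a smooth connected projective variety of dimension $d\ge1$, let $S\subset Z$ be finite, and let $\sN$ be a perfect complex of rank $2-d$ on $Z$. Assume that
  \begin{enumerate}[(a)]
  \item for $z\notin S$, the cohomology of $\sN|_z$ lies in degree $1$;
  \item for each subscheme $\xi$ of length $1$ or $2$ supported at one point of $S$, the cohomology of $\sN|_\xi$ lies in degrees $0,1,2$ and is one-dimensional in degrees $0$ and $2$.
  \end{enumerate}
  Then $\int_Zc_d(-[\sN])=|S|$.
\end{lemma}
\begin{proof}
  If $S$ is empty then $\sN[1]$ is a vector bundle of rank $d-2$, and the claim is clear. Near a point of $S$, a minimal model of $\sN$ has the form $\cO\xrightarrow{a}\cO^d\xrightarrow{b}\cO$, with $a$ and $b$ vanishing at that point. By (b), the linear parts of $a$ and $b$ are injective on the tangent space. So the entries of each of $a$ and $b$ generate the maximal ideal. The relation $ba=0$ shows that the linear parts define a non-degenerate alternating form, so $d$ is even.

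  Let $\beta:\widetilde Z\to Z$ be the blow-up of $S$, with exceptional divisor $D$. Near $D$, the map $\beta^*a$ factors through a subbundle $\cO(D)\subset\cO^d$, and $\beta^*b$ has image $\cO(-D)$. The second cohomology sheaf of $\beta^*\sN$ is thus $\cO_D$. The first is an extension of a vector bundle $\cR$ of rank $d-2$ by $\cO_D(D)$, and the others vanish. Therefore
  \begin{equation*}
    -\beta^*[\sN]=[\cR]+[\cO(D)]+[\cO(-D)]-2,
    \qquad
    c(\cR)=\frac{\beta^*c(-[\sN])}{1-D^2}.
  \end{equation*}
  The class $D$ annihilates pullbacks of classes of positive codimension. In codimension $d$ we get $0=\beta^*c_d(-[\sN])+D^d$, and $\int D^d=-|S|$ because $d$ is even.
\end{proof}

\begin{theorem}\label{th:leaves}
  Every homological leaf is connected. Consequently, Theorem \ref{thn:chains} holds.
\end{theorem}
\begin{proof}
  The second claim follows from the first and Proposition \ref{pr:smooth}. Let $Y$ be a connected component of a homological leaf $L$. It is smooth of dimension $d$, and $\overline Y\cap L=Y$. Take $f:Z\to\overline Y$ and $\cW$ as in Lemma \ref{le:family}.

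  For any $\cV\in L$, pushing \eqref{eq:triangle} forward along $E\times Z\to Z$ gives an exact triangle
  \begin{equation*}
    \sA_\cV\to\sB_\cV\to\sC
  \end{equation*}
  of perfect complexes, compatible with base change. Up to isomorphism $\sC$ does not depend on $\cV\in L$, since the objects $\partial_i\cV$ do not. The class $[\sA_\cV]\in K(Z)$ does not depend on $\cV$ either: it is determined by the classes $[\cV_i]=\sum_{j<i}([\cC_j]-[\cK_j])$ in $K(E)$.

  \begin{enumerate}[(I),wide=0pt]
  \item {\bf Truncating $\sC$.} Represent $\sC$ by a complex of vector bundles $\sC^{-1}\to\sC^0\to\sC^1\to\sC^2$. The kernel of $\sC^0\to\sC^1$ defines a rational section of a Grassmann bundle. After replacing $Z$ by a smooth projective modification, we may assume that it extends to a subbundle $\sK\subseteq\sC^0$. This subbundle contains the image of $\sC^{-1}$ and maps to zero in $\sC^1$, because both statements hold generically. We obtain an exact sequence of complexes of vector bundles
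    \begin{equation*}
      0\to\sC'\to\sC\to\sC''\to0,\qquad
      \sC':=[\sC^{-1}\to\sK],\quad \sC'':=[\sC^0/\sK\to\sC^1\to\sC^2].
    \end{equation*}
    Let $\sN_\cV$ be the cone of $\sB_\cV\to\sC''$, shifted by $[-1]$. By the octahedral axiom it fits into two exact triangles
    \begin{equation}\label{eq:two}
      \sN_\cV\to\sB_\cV\to\sC'',\qquad \sA_\cV\to\sN_\cV\to\sC'.
    \end{equation}
    The second shows that {\it the class $[\sN_\cV]\in K(Z)$ is the same for all $\cV\in L$}. For general $z$ the chain $\cW_z$ lies in $L$, so $\sC'$ has rank $h^0-h^{-1}$ in the notation of \eqref{eq:rank}. That equation shows that $\sN_\cV$ has rank $2-d$.

  \item {\bf The cohomology of $\sN_\cV$.} Let $\xi\subset Z$ be a finite subscheme, and regard the restriction $\cW_\xi$ as a chain on $E$. The complex $\sC''$ lives in degrees $\ge0$ and $\sC'$ in degrees $\le0$. So \eqref{eq:two} and \eqref{eq:serre} show that $\sN_\cV|_\xi$ has cohomology only in degrees $0,1,2$, with
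    \begin{equation}\label{eq:h0h2}
      H^0(\sN_\cV|_\xi)=\ker\big(\Hom(\cV,\cW_\xi)\to H^0(\sC''|_\xi)\big),
      \qquad
      H^2(\sN_\cV|_\xi)\cong\Hom(\cW_\xi,\cV)^*.
    \end{equation}

  \item {\bf A point outside $Y$.} Suppose there is a chain $\cV'\in L\setminus Y$. Then $\cV'\notin\overline Y$, so no $\cW_z$ is isomorphic to $\cV'$. By Recollection \ref{rec:moduli}(2) and \eqref{eq:h0h2}, $\sN_{\cV'}[1]$ is a vector bundle of rank $d-2$. This is impossible if $d<2$. If $d\ge2$, it gives $c_d(-[\sN_{\cV'}])=0$.

  \item {\bf A general point of $Y$.} Choose $\cV\in Y$ such that $f$ is \'etale along the non-empty finite set $S:=f^{-1}(\cV)$, and such that $\sC^0/\sK\to\sC^1$ is injective on the fibers over $S$. Both conditions hold for general $\cV$. We check the hypotheses of Lemma \ref{le:chern} for $\sN_\cV$.

    Condition (a) holds as in (III). For $\xi$ as in (b) we have $H^0(\sC''|_\xi)=0$. If $\xi$ has length $1$, then $\cW_\xi\cong\cV$. If it has length $2$, then $\cW_\xi$ is a self-extension of $\cV$, which is non-split because $f$ is unramified along $S$. In either case $\Hom(\cV,\cW_\xi)$ and $\Hom(\cW_\xi,\cV)$ are one-dimensional, since $\End\cV=\bC$. So (b) follows from \eqref{eq:h0h2}.

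    The lemma gives $\int_Zc_d(-[\sN_\cV])=|S|>0$. Since $[\sN_\cV]=[\sN_{\cV'}]$, this contradicts (III). Hence $L=Y$.\qedhere
  \end{enumerate}
\end{proof}

We now specialize to flags of subbundles $0=\cV_0\subsetneq\cV_1\subsetneq\cdots\subsetneq\cV_m=\cE$, with graded pieces $\cF_i:=\cV_i/\cV_{i-1}$. There are two customary notions of stability for these.

\begin{itemize}[wide]
\item Given rational numbers $\tau_1,\dots,\tau_{m-1}>0$, the flag is {\it $\tau$-stable} \cite{Mun,AG01} if the quantity
  \begin{equation*}
    \mu_\tau(\cE'):=\frac{\deg\cE'+\sum_{i<m}\tau_i\rk(\cE'\cap\cV_i)}{\rk\cE'}
  \end{equation*}
  is smaller than $\mu_\tau(\cE)$ for all non-zero proper subbundles $\cE'\subset\cE$.

\item Suppose that the $\cF_i$ are semistable of slopes $\mu_1<\cdots<\mu_m$, and fix $\theta_i\in\bQ$ with $\sum\theta_i\rk\cF_i=0$. The flag is {\it $\theta$-stable} if $\sum\theta_i\rk\cF_i'<0$ for every non-zero proper subbundle $\cE'\subset\cE$ each of whose induced graded pieces $\cF'_i\subseteq\cF_i$ is zero or of slope $\mu_i$.
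\end{itemize}

For $\cF_1=\cK^{\oplus a}$ and $\cF_2=\cF^{\oplus b}$, with $\cK$ and $\cF$ stable, the second notion is stability of Kronecker modules $\bC^b\to\bC^a\otimes\Ext^1(\cF,\cK)$. The projective spaces of \cite{Ch24} are the case $a=b=1$, $\cK=\cO$, $\theta_1<0$.

\begin{corollary}\label{cor:flags}
  Fix bundles $\cE,\cF_1,\dots,\cF_m$. For either notion of stability, the stable flags with total bundle $\cE$ and graded pieces $\cF_i$ form, if there are any, a smooth irreducible variety which is a single symplectic leaf. Its dimension is
  \begin{equation*}
    2+\sum_{i<j}\chi(\cF_i,\cF_j)-\dim\End\cE-\sum_i\dim\End\cF_i .
  \end{equation*}
\end{corollary}
\begin{proof}
  By Theorem \ref{thn:chains} and Remarks \ref{res:compare}(2), it suffices to realize these flags as a Zariski-open subset of a homological leaf. We use a parameter $\Theta=\Theta_0+\varepsilon\Theta_1$ with $\varepsilon>0$ small. In both cases $\Theta_0$ takes values in a discrete set, and $\Theta_1$ is bounded above on subchains by a constant depending only on the fixed data. Let $\cW$ denote a non-zero proper subchain of a flag $\cV$.

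  \begin{enumerate}[(I),wide=0pt]
  \item {\bf $\tau$-stability.} Set
    \begin{equation*}
      \Theta_0(\cW):=\deg\cW_m+\sum_{i<m}\tau_i\rk\cW_i-\mu_\tau(\cE)\rk\cW_m,
      \qquad
      \Theta_1(\cW):=\sum_{i<m}\big(\deg\cW_i-\mu(\cV_i)\rk\cW_i\big).
    \end{equation*}
    If $\cV$ is $\tau$-stable then $\Theta_0(\cW)\le0$. Equality forces $\cW_m=\cE$ and $\rk\cW_i=\rk\cV_i$ for all $i$, and then $\Theta_1(\cW)<0$. So $\cV$ is $\Theta$-stable. Moreover $\tau$-stability is an open condition: the possible destabilizing subsheaves $\cE'$ range over finitely many Quot schemes, and $\rk(\cE'\cap\cV_i)$ is upper semicontinuous.

  \item {\bf $\theta$-stability.} Put $\ell_i:=\deg-\mu_i\rk$ and
    \begin{equation*}
      \Theta_0(\cW):=\sum_j(m+1-j)\,\ell_j\big([\cW_j]-[\cW_{j-1}]\big),
      \qquad
      \Theta_1(\cW):=\sum_j\theta_j(\rk\cW_j-\rk\cW_{j-1}).
    \end{equation*}
    Each $\deg\cW_j$ has coefficient $1$ in $\Theta$. Let $\cF_{ij}$ be the image of $\cW_j\cap\cV_i$ in $\cF_i$. It increases with $j$ and vanishes for $j<i$. Then
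    \begin{equation*}
      \Theta_0(\cW)=\sum_{i\le j}(m+1-j)\,\ell_j(\cF_{ij}/\cF_{i,j-1})
      \le\sum_{i\le j}(m+1-j)\,\ell_i(\cF_{ij}/\cF_{i,j-1})
      =\sum_{i\le j}\ell_i(\cF_{ij})\le0 .
    \end{equation*}
    Equality holds exactly when, for each $i$, the sheaves $\cF_{ii},\dots,\cF_{im}$ coincide and are zero or of slope $\mu_i$. This means that $\cW_j=\cE'\cap\cV_j$ for a subbundle $\cE'$ as in the definition of $\theta$-stability. So $\theta$-stability and $\Theta$-stability agree on our flags.\qedhere
  \end{enumerate}
\end{proof}

\begin{example}\label{ex:simple}
  The corollary fails for flags that are merely {\it simple}, i.e.\ have only scalar endomorphisms. Take distinct points $p_1,p_2,p_3\in E$ and
  \begin{equation*}
    \cE=\cO(p_1)\oplus\cO(p_2)\oplus\cO(p_3),\qquad(\cF_1,\cF_2,\cF_3)=(\cO,\ \cO(p_3),\ \cO(p_1+p_2)).
  \end{equation*}
  A flag is given, up to scalars, by $s\in\Hom(\cF_1,\cE)=\bC^3$ and $r\in\Hom(\cE,\cF_3)=\bC^3$, each with at least two non-zero coordinates, such that $rs=0$. In suitable coordinates this last condition reads $r_1s_1+r_2s_2=0=r_3s_3$. There are three isomorphism classes. The one with $r_3=s_3=0$ is decomposable, while those with $r_3\ne0$ and with $s_3\ne0$ are simple. The simple flags thus form two points.
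\end{example}

\section{Other structure groups}\label{se:groups}

Let $G$ be connected and semisimple. Fix a maximal torus and a Borel subgroup $T\le B$, with Weyl group $W$, and a rational $W$-invariant inner product $(-,-)$ on weights. We write $\varpi_\alpha$ for the fundamental weight of a simple root $\alpha$, and $V_\lambda$ for the irreducible module of highest weight $\lambda$. For a parabolic $P\ge B$, let $\Delta_P$ be the set of simple roots of $\overline P$.

\begin{definition}\label{def:pstab}
  A {\it test reduction} of a $G$-bundle $\cG$ is a reduction $\cQ$ to the maximal parabolic $Q\ge B$ attached to a fundamental weight $\varpi$. Its {\it degree} is $\deg\cQ:=\deg\cQ(\varpi)\in\bQ$.

  Let $\cP$ be a $P$-reduction of $\cG$. At the generic point of $E$, the relative position of $\cP$ and $\cQ$ is a double coset $PwQ$. We set $\pos(\cP,\cQ):=w\varpi$, a weight defined up to the Weyl group of $\overline P$. Given $\tau=\sum_{\alpha\notin\Delta_P}\tau_\alpha\varpi_\alpha$ with $\tau_\alpha\in\bQ_{>0}$, the $P$-bundle $\cP$ is {\it $\tau$-stable} if
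  \begin{equation*}
    \deg\cQ+\big(\tau,\pos(\cP,\cQ)\big)<0\quad\text{for all test reductions $\cQ$ of $\cG$}.
  \end{equation*}
\end{definition}

This is the stability condition of \cite{Mun} for sections of $\cG/P$. For $SL_N$ it is the $\tau$-stability of flags used above.

In the next two results $G$ is simply connected and $\cG$ is induced from a $T$-bundle of finite order. That $T$-bundle becomes trivial on a connected finite \'etale cover $\widetilde E\to E$. A test reduction is determined by the line subbundle $\cQ(\varpi)\subset\cG(V_\varpi)$. Hence its degree is an integer $\le0$, and the test reductions of degree $0$ become constant on $\widetilde E$ and form a family of finite type. We call $\tau$ {\it small} if $(\tau,\mu)<1$ for all $\mu\in\bigcup_\alpha W\varpi_\alpha$. For small $\tau$, only the test reductions of degree $0$ can violate stability.

We first show how to refine parabolic reductions to Borel reductions in general position.

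\begin{lemma}\label{le:refine}
  Let $\cP_1$ and $\cP_2$ be $P$-reductions of $\cG$, each admitting a reduction to $B$; we allow $P=G$. Let $\cN_\alpha$, $\alpha\in\Delta_P$, be line bundles of degree $0$. There are $B$-reductions $\cB_j$ of $\cP_j$, $j=1,2$, such that for all $\alpha\in\Delta_P$:
  \begin{enumerate}[(a)]
  \item $\cB_2(\varpi_\alpha)\cong\cB_1(\varpi_\alpha)\otimes\cN_\alpha$;
  \item $\langle\pos(\cB_j,\cQ),\alpha^\vee\rangle\le0$ for all test reductions $\cQ$ of degree $0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\cB$ be a $B$-reduction, let $\alpha\in\Delta_P$, and let $P_\alpha\le P$ be the corresponding minimal parabolic. The weights $\varpi_\alpha$ and $\varpi_\alpha-\alpha$ span a $P_\alpha$-submodule of $V_{\varpi_\alpha}$. Let $\cR$ be the associated rank-$2$ bundle. The $B$-reductions $\cB'$ inducing the same $P_\alpha$-reduction as $\cB$ correspond to the line subbundles $\cB'(\varpi_\alpha)\subset\cR$. They satisfy $\cB'(\varpi_\beta)\cong\cB(\varpi_\beta)$ for $\beta\ne\alpha$.

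  If $\pos(\cB,\cQ)=\mu$, then $\pos(\cB',\cQ)\in\{\mu,s_\alpha\mu\}$. For given $\cQ$, at most one $\cB'$ satisfies $\langle\pos(\cB',\cQ),\alpha^\vee\rangle>0$, because $Bs_\alpha B\cdot BwQ=Bs_\alpha wQ$ whenever $\langle w\varpi,\alpha^\vee\rangle>0$. As $\cQ$ runs over the test reductions of degree $0$, these exceptional $\cB'$ form a constructible set of bounded dimension. On the other hand, the subbundles of $\cR$ isomorphic to a given line bundle $\cA$ form a family whose dimension tends to infinity as $\deg\cA\to-\infty$. So for {\it every} $\cA$ of sufficiently negative degree there is a non-exceptional $\cB'$ with $\cB'(\varpi_\alpha)\cong\cA$. Passing from $\cB$ to $\cB'$ replaces each position $\mu$ by $s_\alpha\mu$ if $\langle\mu,\alpha^\vee\rangle>0$, and leaves it unchanged otherwise.

  Start with any $B$-reductions of $\cP_1$ and $\cP_2$. Apply this step to both at once, using $\cA$ and $\cA\otimes\cN_\alpha$ respectively, and let $\alpha$ run through $\Delta_P$ repeatedly. Condition (a) holds from the end of the first pass onward. Each pass strictly lowers, in the dominance order, every position that violates (b). Hence (b) holds after $|W|$ passes.
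\end{proof}

The next proposition is the source of the disconnected fibers.

\begin{proposition}\label{pr:conics}
  Let $G$ be simple, simply connected and not of type $A$. There are a fundamental weight $\delta$ with maximal parabolic $P$, a bundle $\cG$ induced from a $T$-bundle of finite order, and two $P$-reductions $\cP_1,\cP_2$ of $\cG$ admitting reductions to $B$, such that:
  \begin{enumerate}[(a)]
  \item $\cP_1(\delta)\cong\cP_2(\delta)$, but $\cP_1$ and $\cP_2$ lie in different $\Aut\cG$-orbits;
  \item both orbits are open in the scheme $\Sigma$ of all $P$-reductions $\cP$ of $\cG$ with $\cP(\delta)\cong\cP_1(\delta)$;
  \item $(\delta,\pos(\cP_j,\cQ))\le0$ for all test reductions $\cQ$ of degree $0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  \begin{enumerate}[(I),wide=0pt]
  \item {\bf The bundle.} In type $C_n$, $n\ge2$, let $\delta$ be the highest short root $e_1+e_2$. In the remaining types let $\delta$ be the highest root. In every case $\delta$ is a fundamental weight, and $\langle\gamma,\delta^\vee\rangle\le2$ for all roots $\gamma$. Let $n_k$ be the number of roots with $\langle\gamma,\delta^\vee\rangle=k$.

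    Choose a {\it parity}, i.e.\ a homomorphism from the root lattice to $\bZ/2$, such that $\delta$ is odd and every other root with $\langle\gamma,\delta^\vee\rangle=2$ is even. If $\delta$ is long there are no such other roots, and a parity exists because $\delta$ is primitive in the root lattice. In type $C_n$ the other roots are $2e_1$ and $2e_2$, and we use the parity of the first coordinate.

    Fix a line bundle $\eta$ of order $2$. Since $\Pic^0E$ is divisible, there is a $T$-bundle $\cT_0$ of finite order with $\cT_0(\gamma)\cong\cO$ for even $\gamma$ and $\cT_0(\gamma)\cong\eta$ for odd $\gamma$. Let $\cG$ be the induced $G$-bundle. The identity component of $\Aut\cG$ is the reductive subgroup $K\ge T$ whose Lie algebra $\fk$ is the even part of $\fg$.

  \item {\bf The reductions.} Let $H$ be generated by $T$ and the subgroup $SL_2$ attached to $\delta$. The orbit $C=H/(H\cap B)\subset G/P\subset\bP V_\delta$ is a conic. It spans an $H$-submodule with weights $\delta,0,-\delta$, and $\cT_0\times^TC\cong\bP(\cO\oplus\eta)$.

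    For $p\in E$ define $p'\ne p$ by $\cO(p')\cong\cO(p)\otimes\eta$, and let $s_p$ and $s_{p'}$ be sections with divisors $p$ and $p'$. The line subbundle $(s_p,s_{p'}):\cO(-p)\to\cO\oplus\eta$ defines a reduction of $\cG$ to $H\cap B$, and hence a $P$-reduction $\cP_p$. Up to non-zero constants, the inclusion $\cP_p(\delta)\subset\cG(V_\delta)$ is
    \begin{equation*}
      (s_p^2,\ s_ps_{p'},\ s_{p'}^2):\ \cO(-2p)\otimes\eta\longrightarrow\eta\oplus\cO\oplus\eta\subset\cG(V_\delta).
    \end{equation*}
    The bundle $\cG(V_\delta)$ is a sum of copies of $\cO$ and $\eta$, and $\Aut\cG$ preserves its two isotypic summands. The projection of $\cP_p(\delta)$ to the trivial summand vanishes exactly on $\{p,p'\}$. That set is therefore an invariant of the orbit of $\cP_p$. There are four points $q$ with $2q\sim2p$. Choosing one outside $\{p,p'\}$, we obtain (a) for $\cP_1:=\cP_p$ and $\cP_2:=\cP_q$.

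  \item {\bf Openness.} The bundle $\cP_p(\fg/\fp)$ is filtered by $n_1$ line bundles of degree $1$ and $n_2$ of degree $2$. So the scheme of all $P$-reductions is smooth of dimension $n_1+2n_2$ at $\cP_p$. Varying $p$ shows that $\cP\mapsto\cP(\delta)\in\Pic E$ is a submersion there. Thus $\Sigma$ is smooth of dimension $n_1+2n_2-1$ at $\cP_p$.

    On $\widetilde E$ the reduction $\cP_p$ becomes a surjection $\widetilde E\to C$. Its infinitesimal stabilizer is therefore $\fk\cap\fz$, where $\fz:=\bigcap_{h\in H}\mathrm{Ad}(h)\fp$. Since $\fp$ is the sum of the non-negative eigenspaces of $\delta^\vee$, the space $\fz$ consists of the $SL_2$-invariants in $\fg$. The dimension of the orbit is that of the even part of $\fg/\fz$.

    As an $H$-module, $\fg/\fz$ has one irreducible summand for each root $\gamma$ with $\langle\gamma,\delta^\vee\rangle\in\{1,2\}$. A summand with weights $\gamma,\gamma-\delta$ has exactly one even weight. A summand with weights $\gamma,\gamma-\delta,\gamma-2\delta$ has two if $\gamma\ne\delta$, and one if $\gamma=\delta$. The orbit thus has dimension $n_1+2n_2-1$. The same applies to $\cP_q$, which proves (b).

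  \item {\bf Positions.} A test reduction $\cQ$ of degree $0$ becomes a constant point $gQ$ on $\widetilde E$. Let $V^+\subset V_\delta$ be the sum of the weight spaces whose weights pair positively with $\varpi$; it is $Q$-stable. If $(\delta,\pos(\cP_j,\cQ))>0$, then the general point of $C$ lies in $\bP(gV^+)$, and hence so does all of $C$. But $V_\delta$ is self-dual, and $gV^+$ is isotropic for its invariant bilinear form. The span of $C$ is not isotropic, since it contains the weight lines of both $\delta$ and $-\delta$. This proves (c).\qedhere
  \end{enumerate}
\end{proof}

\begin{theorem}\label{th:groups}
  If $G$ is a product of special linear groups, then for all $P$ and $\tau$ the non-empty fibers of \eqref{eq:fo} on $\tau$-stable $P$-bundles are symplectic leaves. For every other connected semisimple $G$, for $P=B$ and every small $\tau$, one of these fibers is disconnected.
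\end{theorem}
\begin{proof}
  \begin{enumerate}[(I),wide=0pt]
  \item {\bf Special linear groups.} Parabolic subgroups, stability and fibers all decompose along direct factors, so let $G=SL_N$. The case $P=G$ is trivial. Otherwise a $P$-bundle is a flag with a trivialization of $\det\cE$. Scalars act transitively on these trivializations, so they do not affect the isomorphism classes of $P$-, $\overline P$- or $G$-bundles. Corollary \ref{cor:flags} applies.

  \item {\bf Groups that are not simply connected.} Let $\widetilde G\to G$ be the universal cover, with maximal torus $\widetilde T$. A non-trivial torsor under its kernel induces a non-trivial $\widetilde T$-bundle $\cN$ of degree $0$, whose associated $T$-bundle is trivial. Apply Lemma \ref{le:refine} to the trivial $\widetilde G$-bundle, with $P=\widetilde G$ and $\cN_\alpha=\cN(\varpi_\alpha)$. We obtain two maps $E\to G/B$ whose $\widetilde T$-bundles differ by $\cN$. They are $\tau$-stable, because their positions relative to test reductions of degree $0$ are non-zero and antidominant.

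    As $B$-bundles they lie in the same fiber of \eqref{eq:fo}. That fiber is the quotient by $G$ of a space of maps $E\to G/B$. On that space the associated $\widetilde T$-bundle is $G$-invariant and takes finitely many values, so it is locally constant. The fiber is therefore disconnected.

  \item {\bf Simply connected groups: a reducible fiber.} The construction in (II) shows that every simple factor of $G$ has stable Borel bundles for small $\tau$. We may thus assume that $G$ is simple and not of type $A$. Apply Lemma \ref{le:refine}, with all $\cN_\alpha$ trivial, to the reductions of Proposition \ref{pr:conics}. The resulting $\cB_1$ and $\cB_2$ have isomorphic line bundles for every fundamental weight, including $\delta$. So they induce the same $T$-bundle $\cT$ and the same $G$-bundle $\cG$.

    They are $\tau$-stable. Indeed, let $\mu=\pos(\cB_j,\cQ)$ with $\deg\cQ=0$, and write $\mu=\mu'+c\delta$ with $\mu'$ in the span of $\Delta_P$. Then $c\le0$ by Proposition \ref{pr:conics}(c), and $\mu'$ is antidominant for $\overline P$ by Lemma \ref{le:refine}(b). So $\mu$ is a non-zero combination of simple roots with non-positive coefficients, and $(\tau,\mu)<0$.

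    Let $\Xi$ be the scheme of $\tau$-stable $B$-reductions of $\cG$ with $T$-bundle $\cT$, so that the fiber is $[\Xi/\Aut\cG]$. It comes with an equivariant map $\Xi\to\Sigma$. The preimages of the two open orbits of Proposition \ref{pr:conics} are disjoint, non-empty, invariant Zariski-open subsets. Hence the fiber is reducible.

  \item {\bf That fiber is smooth, and so disconnected.} Choose $k>0$ with $k\tau$ integral. Any $\cB\in\Xi$ defines a line in the $K$-module $\Hom(\cT(k\tau),\cG(V_{k\tau}))$. A non-trivial one-parameter subgroup of $K$ has a dominant conjugate $\sum c_\alpha\varpi_\alpha$, where we identify coweights with weights by the inner product. It defines a test reduction $\cQ_\alpha$ of degree $0$ for each $\alpha$ with $c_\alpha>0$. Its lowest weight on our line is $k\sum c_\alpha(\tau,\pos(\cB,\cQ_\alpha))<0$. By the Hilbert--Mumford criterion the line is $K$-stable, so its stabilizer is finite.

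    Thus $H^0(\cB(\fb))=0$, and dually $H^1(\cB(\fb^*))=0$. By \eqref{eq:pseq}, the map \eqref{eq:fo} is smooth at $\cB$.\qedhere
  \end{enumerate}
\end{proof}

\begin{remark}\label{re:orbifold}
  The bundles $\cB_j$ of step (III) have the automorphism $\delta^\vee(-1)$, which is usually not central in $G$. They are then orbifold points of the moduli stack. I do not know whether, for every $G$, disconnected fibers can be found away from such points. For $Sp_6$ they can, by the following more precise form of Theorem \ref{thn:sp6}.
\end{remark}

For $\nu\in\Pic^0E$ let $\cE_\nu:=\nu\oplus\nu^{-1}$, with the symplectic form given by the determinant.

\begin{theorem}\label{th:sp6}
  Let $\cF$ be stable of rank $3$ and degree $2$. Let $\eta,\lambda\in\Pic^0E$, with $\eta$ of order $2$ and $\lambda^2\not\cong\cO$. The symplectic bundle $\cE:=\cE_\cO\perp\cE_\eta\perp\cE_\lambda$ is the middle term at exactly two points of $\bP H^1(S^2\cF^*)\cong\bP^7$.
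\end{theorem}
\begin{proof}
  Put $\cD:=\det\cF$ and identify $H^0(\bigwedge^2\cF)$ with $\Hom(\cF,\cD)$. For all $\nu\in\Pic^0E$, the spaces $\Hom(\nu,\cF)$ and $\Hom(\nu,\cD)$ are two-dimensional.
  \begin{enumerate}[(I),wide=0pt]
  \item {\bf Two special maps.} Let $\nu\in\{\cO,\eta\}$, and let $\cF'$ be the saturation of the image of the evaluation map $\nu^{\oplus2}\to\cF$. Then $\dim\Hom(\nu,\cF')=2$. Line subbundles of $\cF$ have degree $\le0$, so $\cF'$ has rank $2$, and hence degree $\le1$. Degree $1$ would make $\cF'$ stable with $\dim\Hom(\nu,\cF')=1$. So $\cF'=\nu^{\oplus2}$, and this is the kernel of a surjection $w_\nu:\cF\to\cD$. Every map $\cE_\nu\to\cF$ factors through it, and so has its second exterior power in $\bC w_\nu$.

  \item {\bf The pencil they span.} Composition with $w\in\Hom(\cF,\cD)$ gives maps $\Hom(\nu,\cF)\to\Hom(\nu,\cD)$, with kernels $\Hom(\nu,\ker w)$. As $\nu$ varies they form a morphism $\beta(w)$ between the Fourier--Mukai transforms of $\cF$ and $\cD$. These are rank-$2$ bundles on $\Pic^0E$ of degrees $-3$ and $-1$. Thus $q(w):=\det\beta(w)$ is a section of a line bundle of degree $2$.

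    For $\nu\in\{\cO,\eta\}$, the morphism $\beta(w_\nu)$ is zero at $\nu$ and invertible elsewhere, so $q(w_\nu)$ has divisor $2[\nu]$. The mixed term of $q(sw_\cO+tw_\eta)$ vanishes at both $\cO$ and $\eta$. It is therefore zero, because $[\cO]+[\eta]\not\sim2[\cO]$. Hence
    \begin{equation}\label{eq:pencil}
      q(sw_\cO+tw_\eta)=s^2q(w_\cO)+t^2q(w_\eta),
    \end{equation}
    and this section is non-zero whenever $(s,t)\ne(0,0)$. For such $w=sw_\cO+tw_\eta$, the map $\beta(w)$ is invertible at a general $\nu$. Since $\cD\otimes\nu^{-1}$ is globally generated, $w$ is surjective. Its kernel has trivial determinant and receives no non-zero map from $\nu$, so it is semistable.

    In particular $w_\cO$ and $w_\eta$ are linearly independent at each point of $E$, so
    \begin{equation}\label{eq:span}
      \ker w_\cO+\ker w_\eta=\cF .
    \end{equation}
    Moreover $\ker w\cong\cE_\lambda$ if and only if $q(w)$ vanishes at $\lambda$. By \eqref{eq:pencil} this happens for exactly two members of the pencil, $w^\pm=s_0w_\cO\pm t_0w_\eta$, where $s_0t_0\ne0$.

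  \item {\bf Lagrangian subbundles.} We must count the surjections $\varphi:\cE\to\cF$ with Lagrangian kernel, up to scalars and symplectic automorphisms of $\cE$. None of them splits, since $\cE$ is semistable. Put $u_\nu:=\bigwedge^2(\varphi|_{\cE_\nu})$ for $\nu=\cO,\eta,\lambda$. The kernel of a surjection $\varphi$ is Lagrangian exactly when
    \begin{equation*}
      u_\cO+u_\eta+u_\lambda=0 .
    \end{equation*}
    If $u_\lambda=0$ then all three terms vanish, by (I) and (II). The bundle $\cF$ would then be generated by three subsheaves of rank $\le1$, and so would be their direct sum, which is absurd. So $u_\lambda$ is a non-zero member of the pencil whose kernel contains a copy of $\cE_\lambda$. After rescaling $\varphi$ we have
    \begin{equation*}
      (u_\cO,u_\eta,u_\lambda)=(s_0w_\cO,\ \pm t_0w_\eta,\ -w^\pm).
    \end{equation*}
    For a given sign, each $\varphi|_{\cE_\nu}$ is an isomorphism onto $\ker u_\nu$ with prescribed determinant. Such isomorphisms exist, and are unique up to symplectic automorphisms of $\cE_\nu$. Their sum is surjective by \eqref{eq:span}. Each sign thus gives exactly one point of $\bP^7$. The two points are distinct: automorphisms of $\cE$ preserve the summand $\cE_\lambda$ and $\Aut\cF=\bC^\times$, so the line $\bC u_\lambda$ is an invariant.\qedhere
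  \end{enumerate}
\end{proof}

\end{document}
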